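\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Nonexpansive maps of swm-graphs are semi-simple]{Nonexpansive maps of sweakly modular graphs are semi-simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Haglund's classification of the automorphisms of $CAT(0)$ cube complexes to all $1$-Lipschitz self-maps of all sweakly modular graphs, with no assumption on dimension or valence. For groups acting on these graphs we prove a fixed point theorem and, when the group is virtually polycyclic, a flat torus theorem.
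\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

A graph is {\em modular} if any three vertices have a median, that is, a vertex lying on a geodesic between any two of them. The graphs with unique medians are the $1$-skeleta of the $CAT(0)$ cube complexes \cite{Chepoi}. Haglund proved that an automorphism of such a complex, if none of its powers inverts a hyperplane, fixes a vertex or translates a combinatorial geodesic \cite[Theorem 1.4]{Haglund}. The point of his theorem is that it holds in infinite dimension, where the $CAT(0)$ metric admits parabolic isometries.

Chalopin, Chepoi, Hirai and Osajda \cite{CCHO} isolated a much larger class of graphs with cells and a barycentric subdivision, the {\em sweakly modular graphs}, or {\em swm-graphs}. It contains the $1$-skeleta of $CAT(0)$ cube complexes, the dual polar graphs, graphs associated with the Euclidean buildings of type $\widetilde C_n$, and the covering graphs of modular lattices whose intervals have finite length. An infinite dimensional example is the lattice of all subspaces of a vector space commensurable with a given subspace. These graphs need not have hyperplanes. Indeed the buildings provide proper actions of infinite groups with property (T), whose actions on $CAT(0)$ cube complexes all have bounded orbits.

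\begin{question}
Does semi-simplicity survive in infinite dimension without hyperplanes? Does it survive for maps which are not invertible?
\end{question}

Both answers are positive. Each isometrically embedded cube $Q$ of an swm-graph $X$ spans a cell $\langle Q\rangle$. The cells are the vertices of the subdivision $X^*$, whose graph distance $d^*$ restricts to $2d$ on $X$. For a $1$-Lipschitz map $f:X\to X$ put $\tau(f)=\lim d(x,f^n(x))/n$.

\begin{thm}\label{thm:main}
Let $f$ be any $1$-Lipschitz self-map of any swm-graph $X$. Then $\tau(f)$ is an integer, and there is an isometric cube $Q\subset X$, on which all iterates of $f$ are isometric, such that
$$d^*\big(\langle f^m(Q)\rangle,\langle f^n(Q)\rangle\big)=2\tau(f)\,|m-n|\qquad\text{for all }m,n\ge0.$$
In particular $d(x,f^n(x))=n\tau(f)+O(1)$ for every vertex $x$. If $f$ is an automorphism, it fixes a vertex of $X^*$ or translates a bi-infinite geodesic of $X^*$.
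\end{thm}

In a cube complex $\langle Q\rangle=Q$, so $f$ either preserves a cube or moves a cube along a geodesic ray of the cubical subdivision. For finite complexes this is the fixed cube theorem of Bandelt and van de Vel \cite{BV}. The swm-graphs are defined among weakly modular graphs by forbidding two subgraphs, and $\tau(f)$ can be irrational as soon as either one is allowed (Example~\ref{ex:sharp}).

Theorem~\ref{thm:main} is deduced from a result on group actions. Inversions can be defined in any modular graph, and every group acting on an swm-graph $X$ acts without inversion on the modular graph $X^*$. By a {\em grid} we mean a set of vertices isometric to $\Z^k$, $k\ge0$, with a distance $\sum_j\omega_j|u_j-v_j|$, the $\omega_j$ being positive integers.

\begin{thm}\label{thm:groups}
Let a group $G$ act without inversion on a modular graph.
\begin{enumerate}
\item Each element of $G$ fixes a vertex or translates a bi-infinite geodesic.
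\item If $G$ has a bounded orbit $O$, then it fixes a vertex, which can be chosen to minimize $\sup_{o\in O}d(\cdot,o)$.
\item If $G$ is finitely generated and nilpotent, it preserves a grid and acts on it by translations. If $G$ is virtually polycyclic, a finite index subgroup does so.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:proper}
Let a finitely generated group $\Gamma$ act on an swm-graph. Every distorted cyclic subgroup preserves a cell. If the action is metrically proper, every virtually polycyclic subgroup of $\Gamma$ is virtually abelian and undistorted.
\end{cor}

For cube complexes, part (1) of Theorem~\ref{thm:groups} is Haglund's theorem, the fixed point in (2) goes back to Gerasimov \cite{Gerasimov}, and (3) is close to the theorems of Woodhouse \cite{Woodhouse} and Genevois \cite{Genevois}; see also Cornulier \cite{Cornulier}. For modular lattices, bounded orbits are the subject of Wagner's theorem \cite{Wagner} and of its quantitative forms \cite{KP,PR}. Haglund's theorem has analogues for median spaces of finite rank, due to Fioravanti \cite{Fioravanti}, and for Helly graphs of finite combinatorial dimension, due to Haettel and Osajda \cite{HO,Haettel}. Both require a bound on the dimension. We require none, but unlike \cite{Fioravanti} we treat only discrete spaces.

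Hyperplanes are replaced here by a convexity inequality for the distance (Proposition~\ref{prop:convex}). It is inspired by Hirai's theorem that the distance of an oriented modular graph is L-convex \cite{Hirai,HiraiL}. We need a global inequality, valid in infinite dimension, and we prove it directly. The plan of the proof of (3) comes from the work of Willis and Shalom on flat groups of automorphisms of totally disconnected groups \cite{Willis,SW}.

\bigskip

In Section~\ref{sec:geometry} we collect what we use from \cite{CCHO}. In Section~\ref{sec:inversion} we define inversions and study the resulting orientations. In Section~\ref{sec:convex} we prove the convexity inequality.

In Section~\ref{sec:bounded} we prove Theorem~\ref{thm:groups}(2). In Section~\ref{sec:length} we prove a version of Haglund's theorem for arbitrary groups (Theorem~\ref{thm:transfer}), whose cyclic case is Theorem~\ref{thm:groups}(1).

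In Section~\ref{sec:class} we prove Theorem~\ref{thm:main}, and in Section~\ref{sec:grid} Theorem~\ref{thm:groups}(3). Section~\ref{sec:appl} contains the proof of Corollary~\ref{cor:proper} and the counterexamples.

\section{Geometry of swm-graphs.}\label{sec:geometry}

Graphs are connected and simple, and are identified with their vertex sets. They are not assumed to be locally finite.

\subsection{Intervals and gated sets}

The {\em interval} $I(x,y)$ is the set of vertices on geodesics from $x$ to $y$. A nonempty set $K$ is {\em gated} if each vertex $x$ has a {\em gate} in $K$, that is, a vertex of $K$ lying in $I(x,z)$ for all $z\in K$. A gated set contains the interval between any two of its vertices.

\begin{defn}
A graph is {\em weakly modular} if the following holds. Let $v\ne w$ be at the same distance $k$ from $u$, and suppose that they are adjacent or have a common neighbour at distance $k+1$ from $u$. Then they have a common neighbour at distance $k-1$ from $u$.

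An {\em swm-graph} is a weakly modular graph with no isometric subgraph $K_4^-$ or $K_{3,3}^-$. These are $K_4$ and $K_{3,3}$ with one edge removed.
\end{defn}

The modular graphs are the bipartite weakly modular graphs.

\begin{thm}[{\cite[Lemma 2.2 and Theorem 6.1]{CCHO}}]\label{thm:interval}
Let $X$ be an swm-graph.
\begin{enumerate}
\item A nonempty connected set is gated if and only if it contains all common neighbours of any two distinct vertices of it.
\item Order $I(x,y)$ by setting $a\preceq b$ when $a\in I(x,b)$. This is a modular lattice with rank function $r=d(x,\cdot)$, and its covering graph is isometrically embedded in $X$.
\end{enumerate}
\end{thm}

Thus in an interval we have
\begin{equation}\label{eq:rank}
r(a)+r(b)=r(a\wedge b)+r(a\vee b),\qquad d(a,b)=r(a\vee b)-r(a\wedge b).
\end{equation}
A function satisfying the first identity is a {\em valuation}. For $a\preceq b$, the lattice $I(a,b)$ is the order interval $[a,b]$.

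\subsection{Cells and the barycentric subdivision}

A {\em cell} is the smallest gated set $\langle Q\rangle$ containing an isometrically embedded finite dimensional cube graph $Q$. Two vertices $p,q$ are opposite in such a cube exactly when $q$ is a join of atoms of $I(p,q)$, that is, when this lattice is complemented. So the cells are the Boolean-gated sets of \cite{CCHO}. The {\em barycentric subdivision} $X^*$ is the covering graph of the poset of cells. We give its edges length $1$.

\begin{thm}[{\cite[Chapter 6, in particular Theorem 6.9 and Proposition 6.10]{CCHO}}]\label{thm:subdiv}
Let $X$ be an swm-graph. We have $\diam\langle Q\rangle=\dim Q$, and the poset of cells is graded by the diameter. The graph $X^*$ is modular, and when its edges are oriented by inclusion, opposite edges of any $4$-cycle point the same way. Finally $d^*(\{x\},\{y\})=2d(x,y)$.
\end{thm}

In particular $d^*(P,P')=\diam P'-\diam P$ for cells $P\subset P'$.

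\section{Actions without inversion.}\label{sec:inversion}

\begin{defn}
In a modular graph, {\em parallelism} is the equivalence relation on oriented edges generated by $(x_1,x_2)\parallel(x_4,x_3)$ for all $4$-cycles $(x_1,x_2,x_3,x_4)$. A group acts {\em without inversion} if no element, the identity included, sends an oriented edge to an edge parallel to its reverse. An orientation of the edges is {\em admissible} if it is a union of parallelism classes. An {\em oriented modular graph} is a modular graph with an admissible orientation.
\end{defn}

For cube complexes this is the usual notion of inversion.

\begin{lem}\label{lem:orient}
A group $G$ acts without inversion on a modular graph if and only if it preserves an admissible orientation. A group acting on an swm-graph $X$ acts without inversion on $X^*$.
\end{lem}

\begin{proof}
Declare oriented edges $e,e'$ equivalent if $ge\parallel e'$ for some $g\in G$. The action is without inversion exactly when no class equals its reverse. An invariant admissible orientation amounts to choosing exactly one of each class and its reverse. The second assertion follows from Theorem~\ref{thm:subdiv}.
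\end{proof}

{\em Until the end of Section~\ref{sec:length}, $X$ is an oriented modular graph and all automorphisms preserve the orientation.} Since $K_{3,3}^-$ has no admissible orientation, $X$ is an swm-graph (see \cite[Section 2.3]{HiraiL}).

\begin{lem}
There is a function $h:X\to\Z$ which increases by $1$ along each positively oriented edge. It is a valuation on every interval.
\end{lem}

\begin{proof}
Let $h(x)$ be the signed number of edges of a geodesic from a base vertex to $x$. If two such geodesics have different last edges, weak modularity completes these edges to a $4$-cycle whose fourth vertex is closer to the base vertex. So $h$ is well defined, by admissibility and induction. As $X$ is bipartite, each edge lies on a geodesic from the base vertex, which gives the first assertion.

The valuation identity for $a,b$ is trivial if they are comparable, and follows from admissibility if both cover $a\wedge b$. Otherwise we may assume $a\wedge b\prec a'\prec a$ for some $a'$. Add the identities for $(a',b)$ and $(a,a'\vee b)$, which hold by induction on $d(a,b)$.
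\end{proof}

For a sign $\e$ we write $x\to_\e z$ if $\e(h(z)-h(x))=d(x,z)$. This means that geodesics from $x$ to $z$ traverse all their edges with sign $\e$.

\begin{lem}\label{lem:closure}
Let $L$ be an interval. For $z\in L$ there is a greatest element $c_L^\e(z)$ among the $z'\succeq z$ with $z\to_\e z'$. The map $c^\e_L$ is idempotent and preserves meets.
\end{lem}

\begin{proof}
The function $\nu=r-\e h$ is a nondecreasing valuation, and for $z\preceq z'$ the condition $z\to_\e z'$ reads $\nu(z)=\nu(z')$. When it holds, we have
$$\nu(z\vee b)=\nu(z'\vee b)\quad\text{and}\quad\nu(z\wedge b)=\nu(z'\wedge b)\qquad(b\in L),$$
because the two differences have the same sign and add up to zero. The first equality shows that the set of the $z'$ is closed under joins. As $L$ has finite length, this set has a greatest element $c(z)$, and clearly $c(c(z))=c(z)$. If $a\preceq b$ then $\nu(c(a)\vee b)=\nu(b)$, so $c(a)\preceq c(b)$. For arbitrary $a,b$ we have $\nu(c(a)\wedge c(b))=\nu(a\wedge c(b))=\nu(a\wedge b)$. Hence $c(a)\wedge c(b)\preceq c(a\wedge b)$, and monotonicity gives equality.
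\end{proof}

\begin{defn}
Put $c^\e(x,y)=c^\e_{I(x,y)}(x)$. For words in the signs $+,-$ put $c^{\emptyset}(x,y)=x$ and $c^{w\e}(x,y)=c^\e(c^w(x,y),y)$.
\end{defn}

We only use {\em alternating} words, in which consecutive signs differ. If $x\ne y$, one of $c^\pm(x,y)$ is closer to $y$ than $x$ is. So $c^w(x,y)=y$ when $|w|\ge2d(x,y)$.

If $z\preceq y$ in an interval $L$, then $c^\e(z,y)=c_L^\e(z)\wedge y$. By Lemma~\ref{lem:closure} and induction,
\begin{equation}\label{eq:word}
c^w(z,y)=c_L^w(z)\wedge y,
\end{equation}
where $c_L^w$ is a composition of the maps $c_L^\pm$, and therefore preserves meets and order.

\section{Convexity of the combinatorial distance.}\label{sec:convex}

Summing over all alternating words, including the empty one, we set
$$\Phi(x,y)=\sum_w d(c^w(x,y),y).$$
This is an integer between $0$ and $4d(x,y)^2$. Let $\Phi_\e$ be the sum over the words beginning with $\e$, so that $\Phi=d+\Phi_++\Phi_-$. In $\Phi(c^\e(x,y),y)$ the words beginning with $\e$ contribute $\Phi_\e(x,y)$, by idempotence. The other words $w$ contribute $\Phi_\e(x,y)$ as well, through $w\mapsto\e w$. Hence
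\begin{equation}\label{eq:Phi}
\sum_{\e=\pm}\big(\Phi(x,y)-\Phi(c^\e(x,y),y)\big)=2d(x,y).
\end{equation}

\begin{lem}\label{lem:step}
For $t>0$, the function $z\mapsto\Phi(z,y)+t\,d(x,z)$ has a greatest minimizer $s_t^\e(x,y)$ on the lattice $I(x,c^\e(x,y))$. Moreover:
\begin{enumerate}
\item If $x\preceq x'\preceq y'$ and $x\preceq y\preceq y'$ in an interval $L$, then $s^\e_t(x,y)\preceq s^\e_t(x',y')$.
\item The map $t\mapsto s_t^\e(x,y)$ is a left continuous step function with finitely many steps. It equals $c^\e(x,y)$ for $t<1$, and $x$ for $t>\Phi(x,y)$.
\item $\sum_\e\int_0^\infty d(x,s_t^\e(x,y))\,dt=2d(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function takes finitely many values, so it has minimizers. For (1) we use the monotonicity argument of Topkis \cite{Topkis}. Let $a$ be a minimizer for $(x,y)$ and $b$ a minimizer for $(x',y')$. By \eqref{eq:word} we have $c^\e(x,y)\preceq c^\e(x',y')$, so $a\wedge b\in[x,c^\e(x,y)]$ and $a\vee b\in[x',c^\e(x',y')]$. Again by \eqref{eq:word},
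$$c^w(a\wedge b,y)=c^w(a,y)\wedge c^w(b,y'),\qquad c^w(a\vee b,y')\succeq c^w(a,y)\vee c^w(b,y').$$
Taking ranks and summing over $w$ gives
$$\Phi(a\wedge b,y)+\Phi(a\vee b,y')\le\Phi(a,y)+\Phi(b,y').$$
Also $d(x,a\wedge b)+d(x',a\vee b)=d(x,a)+d(x',b)$. Since $a$ is a minimizer for $(x,y)$, it follows that $a\vee b$ is a minimizer for $(x',y')$. When $(x,y)=(x',y')$ this shows that there is a greatest minimizer. Taking $a$ and $b$ greatest then gives (1).

The minimum value $m(t)$, $t\ge0$, is a minimum of finitely many affine functions of $t$, with slopes $d(x,z)$. On an open interval $(t_0,t_1)$ where $m$ is affine the set of minimizers is constant. It consists of those minimizers at $t_1$ for which $d(x,z)$ is largest. Thus $s_t^\e(x,y)$ is constant on $(t_0,t_1]$, and its distance to $x$ is the slope of $m$. By \eqref{eq:word}, $\Phi(\cdot,y)-d(\cdot,y)$ is nonincreasing on $I(x,y)$. So for $t<1$ the function to be minimized is strictly decreasing. For $t>\Phi(x,y)$ its only minimizer is $x$. This proves (2). Finally
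$$\int_0^\infty d(x,s^\e_t(x,y))\,dt=m(\infty)-m(0)=\Phi(x,y)-\Phi(c^\e(x,y),y),$$
and (3) follows from \eqref{eq:Phi}.
\end{proof}

\begin{prop}\label{prop:convex}
For any four vertices $x,y,x',y'$,
$$\sum_{\e=\pm}\int_0^\infty\Big(d\big(s_t^\e(x,y),s_t^\e(x',y')\big)-d(x,x')\Big)dt\ \le\ 2\big(d(y,y')-d(x,x')\big).$$
\end{prop}

\begin{proof}
Write $s$ for $s_t^\e$. Suppose first that $x=x'$ and that $y,y'$ are adjacent. Since $X$ is bipartite, we may assume $y\in I(x,y')$. Lemma~\ref{lem:step}(1) gives
$$d(s(x,y),s(x,y'))=d(x,s(x,y'))-d(x,s(x,y)).$$
By Lemma~\ref{lem:step}(3) the left side of the inequality equals $2$.

Suppose next that $y=y'$ and that $x,x'$ are adjacent, say with $x'\in I(x,y)$. In the same way
$$d(s(x,y),s(x',y))-1=d(x',s(x',y))-d(x,s(x,y)),$$
and the left side of the inequality equals $-2$.

In general, choose geodesics $(x_i)$ from $x$ to $x'$ and $(y_j)$ from $y$ to $y'$. The integrand is at most
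$$\sum_i\big(d(s(x_i,y),s(x_{i+1},y))-1\big)+\sum_jd(s(x',y_j),s(x',y_{j+1})),$$
and we apply the two special cases.
\end{proof}

\begin{defn}
A set $C\subset X$ is {\em stable} if it is nonempty and closed under all the operations $s_t^\e$. A function $E:X\to\R$ is {\em convex} if for all $x,y$
$$\sum_{\e=\pm}\int_0^\infty\big(E(s^\e_t(x,y))-E(x)\big)dt\le2\big(E(y)-E(x)\big).$$
\end{defn}

\begin{exmp}\label{ex:convex}
The operations $s_t^\e$ commute with automorphisms. So by Proposition~\ref{prop:convex} the functions $x\mapsto d(x,o)$ and $x\mapsto d(x,gx)$ are convex, for any vertex $o$ and automorphism $g$.

The Cartesian power $X^n$ is an oriented modular graph. Its intervals are products, $c^\e$ acts coordinatewise, and $\Phi$ is a sum over the coordinates. Hence $s_t^\e$ acts coordinatewise. Thus $C^n$ is stable if $C$ is, and any finite sum of functions $(x_1,\dots,x_n)\mapsto d(gx_i,g'x_j)$ is convex.
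\end{exmp}

\begin{lem}\label{lem:argmin}
Let $C$ be stable, let $E\ge0$ be convex, and put $m=\inf_CE$. For $x,y\in C$ we have
$$E(c^\e(x,y))-m\le2(E(y)-m)+8d(x,y)^2(E(x)-m).$$
If $m$ is attained, the set of minimizers of $E$ on $C$ is stable.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:step}(2), convexity can be written as
$$\sum_\e\int_0^{\Phi(x,y)+1}\big(E(s^\e_t(x,y))-m\big)dt\le2(E(y)-m)+2\Phi(x,y)(E(x)-m).$$
The integrands are nonnegative. Keeping only $t<1$ gives the first assertion. If $x$ and $y$ are minimizers, the integrands vanish almost everywhere, hence everywhere by left continuity.
\end{proof}

\section{Groups with bounded orbits.}\label{sec:bounded}

For an alternating word $w$, let $B_w(x)=\{y: c^w(x,y)=y\}$. These sets play the role of balls, as in the zigzag metrics of Jawhari, Misane and Pouzet \cite{JMP}. Lemma~\ref{lem:compact} adapts the classical construction of centres in hyperconvex spaces.

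\begin{lem}\label{lem:balls}
The set $B_w(x)$ is gated, and the gate of $y$ is $c^w(x,y)$. If $w=v\e$ has length at least $2$ and $y\in B_w(x)$, then $B_v(x)\cap B_v(y)\neq\emptyset$.
\end{lem}

\begin{proof}
By \eqref{eq:word}, $B_w(x)\cap I(x,y)=[x,c^w(x,y)]$ for every $y$. In particular $B_w(x)$ contains $I(x,a)$ for each of its vertices $a$, so it is connected. Let $y$ be a common neighbour of distinct $a,b\in B_w(x)$. Either $y\in I(x,a)\cup I(x,b)$, or $a$ and $b$ lie in $I(x,y)$ and have join $y$. In both cases $y\in B_w(x)$. So this set is gated, by Theorem~\ref{thm:interval}(1). The gate of an arbitrary $y$ is the vertex of $B_w(x)\cap I(x,y)$ nearest to $y$, namely $c^w(x,y)$.

For the last assertion let $z=c^v(x,y)\in B_v(x)$. Then $z\to_\e y$, so $c^\e(y,z)=y$ and $c^{-\e}(y,z)=z$. Since $-\e$ occurs in $v$, we get $z\in B_v(y)$.
\end{proof}

Call a nonempty family $\F$ of nonempty bounded sets {\em coherent} if it is downward directed, and if for each $A\in\F$ there is $A'\in\F$ with $c^\pm(A'\times A')\subset A$. By iteration, for each $A$ and each word $v$ there is then $A'\in\F$ with $c^v(A'\times A')\subset A$.

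\begin{lem}\label{lem:compact}
Let $\F$ be coherent, and let $G$ be a group of automorphisms, possibly trivial, which preserves each member of $\F$. Then $\bigcap\F$ contains a vertex fixed by $G$.
\end{lem}

\begin{proof}
Say that $A$ is {\em $w$-small} if $y\in B_w(x)$ for all $x,y\in A$. A bounded set is $w$-small when $w$ is long enough. We argue by induction on the length of a word $w$ for which some member $U$ of $\F$ is $w$-small. If $|w|\le1$, then $U$ is a single vertex. It is fixed, and it belongs to all members by directedness.

Now let $w=v\e$ with $|w|\ge2$, and let $D=\diam U$. We may discard the members not contained in $U$. For $A\in\F$ put $Z(A)=\bigcap_{y\in A}B_v(y)$. We claim that some $Z(A)$ meets every member of $\F$.

Suppose not. Put $A_{D+1}=U$. For $i=D+1,\dots,1$, choose $A_i'\in\F$ with $c^v(A_i'\times A'_i)\subset A_i$, and then a member $A_{i-1}\subset A'_i$ disjoint from $Z(A'_i)$. Pick $z_0\in A_0$. Given $z_{i-1}\in A_{i-1}$, there is $y_i\in A'_i$ such that $K_i=B_v(y_i)$ does not contain $z_{i-1}$. Let $z_i=c^v(y_i,z_{i-1})\in A_i$ be the gate of $z_{i-1}$ in $K_i$.

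The $K_i$ meet pairwise, by Lemma~\ref{lem:balls}. If $z_{i-1}\in K_j$ and $q\in K_i\cap K_j$, then $z_i\in I(z_{i-1},q)\subset K_j$. Therefore $z=z_{D+1}$ lies in all the $K_i$. It follows that $d(z_{i-1},z)=d(z_{i-1},z_i)+d(z_i,z)>d(z_i,z)$ for each $i$. So $d(z_0,z)>D$, a contradiction.

Take $A$ as in the claim. The set $Z(A)$ is invariant and contains the intervals between its vertices. So the sets $A'\cap Z(A)$, $A'\in\F$, form a coherent family of invariant sets. Its member $A\cap Z(A)$ is $v$-small, and the induction hypothesis applies.
\end{proof}

Theorem~\ref{thm:groups}(2) is the case $C=X$ of the next statement.

\begin{thm}\label{thm:fix}
Let $G$ preserve a stable set $C$ and have a bounded orbit $O\subset C$. Then $G$ fixes a vertex of $C$ which minimizes $\sup_{o\in O}d(\cdot,o)$ on $C$.
\end{thm}

\begin{proof}
For a finitely additive probability measure $\mu$ on $O$, put $E_\mu(z)=\int d(z,o)\,d\mu(o)$. For given $x,y$, convexity is a linear inequality between finitely many values of a function. So $E_\mu$ is convex. The function $\mu\mapsto\inf_CE_\mu$ is concave and upper semicontinuous on a weak-$*$ compact convex set. It therefore attains its maximum $m$, on a convex $G$-invariant set $\mathcal P$.

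For $\mu\in\mathcal P$ and $0<\eta\le1$, let $A(\mu,\eta)=\{z\in C:E_\mu(z)\le m+\eta\}$. These sets are nonempty. They are uniformly bounded, since $E_\mu(z)\ge d(z,O)$. They form a directed family, since
$$A\big(\tfrac{\mu+\mu'}2,\tfrac\eta2\big)\subset A(\mu,\eta)\cap A(\mu',\eta).$$
By Lemma~\ref{lem:argmin} this family is coherent. By Lemma~\ref{lem:compact}, applied with the trivial group, its intersection $M$ is nonempty. Now $M$ is bounded, $G$-invariant and closed under $c^\pm$. Lemma~\ref{lem:compact}, applied to $\{M\}$ and $G$, gives a fixed vertex $p\in M$.

The function $d(p,\cdot)$ is constant on $O$. So for $\mu\in\mathcal P$ and $z\in C$ we have $\sup_Od(p,\cdot)=E_\mu(p)=m\le E_\mu(z)\le\sup_Od(z,\cdot)$.
\end{proof}

\section{Combinatorial translation length.}\label{sec:length}

For a $1$-Lipschitz map $f$ of a graph, the sequence $d(x,f^n(x))$ is subadditive. Hence $\tau(f)$ exists, it does not depend on $x$, and $d(x,f^n(x))\ge n\tau(f)$. We put
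$$\Min(f)=\{x:d(x,f(x))=\tau(f)\}.$$
The key step in \cite{Haglund} is that the minimal displacement of $g^n$ is $n$ times that of $g$. We prove the corresponding statement for any finite index subgroup of any group.

\begin{thm}\label{thm:transfer}
Let $G$ act on $X$ and preserve a stable set $C$. Let $S\subset G$ be finite, and let $H$ be a finite index subgroup. For each $H$-equivariant map $u:G\to C$ there is a vertex $p\in C$ with
$$\sum_{a\in S}d(p,ap)\le\frac1{[G:H]}\sum_{Hg\in H\backslash G}\ \sum_{a\in S}d(u(g),u(ga)).$$
\end{thm}

\begin{proof}
Replacing $H$ by its normal core does not change the right side, so we assume that $H$ is normal, of index $n$. Evaluation at coset representatives identifies the set of $H$-equivariant maps $G\to X$ with $X^n$. The formula $(k\cdot u)(g)=k\,u(k^{-1}g)$ defines an action of the finite group $G/H$ on $X^n$. It permutes the coordinates and applies elements of $G$ to them, so it preserves the orientation.

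The double sum is an invariant function $X^n\to\N$, convex by Example~\ref{ex:convex}. By Lemma~\ref{lem:argmin} its minimizers on $C^n$ form an invariant stable set. By Theorem~\ref{thm:fix} one of them is fixed. A fixed map has the form $g\mapsto gp$, and its double sum is $n\sum_{a\in S}d(p,ap)$.
\end{proof}

\begin{cor}\label{cor:axis}
If an automorphism $g$ preserves a stable set $C$, then $C\cap\Min(g)$ is stable, and in particular nonempty. Each vertex of $\Min(g)$ is fixed by $g$ or lies on a bi-infinite geodesic translated by $g$.
\end{cor}

\begin{proof}
Let $\Z$ act through $g$, and let $x\in C$. Apply the theorem with $S=\{1\}$, $H=n\Z$ and $u(i)=g^{n\lfloor i/n\rfloor}x$. It gives $\min_{p\in C}d(p,gp)\le d(x,g^nx)/n$ for all $n$. So this minimum is $\tau(g)$, and Lemma~\ref{lem:argmin} gives stability.

For $p\in\Min(g)$ we have $n\tau(g)\le d(p,g^np)\le nd(p,gp)=n\tau(g)$. So either $gp=p$, or the translates of a geodesic from $p$ to $gp$ form a bi-infinite geodesic.
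\end{proof}

Together with Lemma~\ref{lem:orient}, this proves Theorem~\ref{thm:groups}(1) and the last assertion of Theorem~\ref{thm:main}.

\section{Classification of nonexpansive maps.}\label{sec:class}

In this section $X$ is any swm-graph and $f:X\to X$ is $1$-Lipschitz. Such a map need not send cells into cells, so we first make it invertible.

Define a pseudometric on $X\times\N$ by
$$d((x,i),(y,j))=\lim_{n\to\infty}d(f^{n-i}(x),f^{n-j}(y)).$$
This is the limit of a nonincreasing sequence of integers, so it is attained. Let $X_\infty$ be the associated metric space. For each $\xi\in X_\infty$ choose a representative $(x,i)$, and put $\xi_n=f^{n-i}(x)$ for $n\ge i$. We have the following two properties.
\begin{enumerate}
\item[(a)] On a finite subset of $X_\infty$, the map $\xi\mapsto\xi_n$ is isometric for all large $n$.
\item[(b)] The map $X\to X_\infty$, $z\mapsto(z,n)$, is $1$-Lipschitz and sends $\xi_n$ to $\xi$.
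\end{enumerate}
The formula $F(x,i)=(f(x),i)$ defines an isometry of $X_\infty$, with inverse $(x,i)\mapsto(x,i+1)$. For each $\xi$ and all large $n$ we have $(F\xi)_n=\xi_{n+1}=f(\xi_n)$.

\begin{lem}
Joining the points at distance $1$ makes $X_\infty$ an swm-graph with graph distance $d$.
\end{lem}

\begin{proof}
By (a) and (b), for large $n$ a geodesic from $\xi_n$ to $\xi'_n$ maps to a path of length $d(\xi,\xi')$ from $\xi$ to $\xi'$. So $d$ is the graph distance.

Consider a configuration as in the definition of weak modularity. Transport it to $X$ by (a), take the required common neighbour there, and bring it back by (b). We get a point within distance $1$ of $v$ and $w$, and within distance $k-1$ of $u$. By the triangle inequality these bounds are equalities. Finally, by (a), an isometric $K_4^-$ or $K_{3,3}^-$ in $X_\infty$ would give one in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
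By Corollary~\ref{cor:axis}, applied to $F$ acting on $X_\infty^*$, there is a cell $P=\langle R\rangle$ with $d^*(P,F^jP)=j\,d^*(P,FP)$ for all $j\ge0$. Let $D$ be the dimension of the cube $R$. Adjacent cells have diameters differing by $1$, and $P,FP$ have the same diameter. So $d^*(P,FP)=2k$ for an integer $k$. For large $n$, the set $R_n=\{\xi_n:\xi\in R\}$ is an isometric $D$-cube of $X$, and $f$ maps it isometrically onto $R_{n+1}$. Put $P_n=\langle R_n\rangle$.

We first bound $d^*(P_n,P_{n+1})$ from above. Choose a spanning cube for each cell on a geodesic from $P$ to $FP$, and add $R$ at the beginning and $FR$ at the end. Of any two consecutive cubes in this sequence, one lies in the cell spanned by the other. The absolute differences of consecutive dimensions add up to $2k$. By Theorem~\ref{thm:interval}(1), the cell spanned by a cube is obtained by repeatedly adding common neighbours of two distinct vertices. So each of our inclusions is witnessed by the distances between finitely many vertices. By (a), all of them still hold after applying $\xi\mapsto\xi_n$, for $n$ at least some $n_0$. Theorem~\ref{thm:subdiv} now gives
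\begin{equation}\label{eq:upper}
d^*(P_n,P_{n+1})\le2k\qquad(n\ge n_0).
\end{equation}

For a lower bound take $\xi\in R$. A cell of diameter $D$ is at $d^*$-distance $D$ from each of its vertices. Hence
\begin{equation}\label{eq:lower}
d^*(P_n,P_{n+j})\ge2d(\xi_n,\xi_{n+j})-2D\ge2d(\xi,F^j\xi)-2D\ge2jk-4D.
\end{equation}

The integers $2k(n-n_0)-d^*(P_{n_0},P_n)$ are nondecreasing by \eqref{eq:upper} and bounded by \eqref{eq:lower}. So they are constant from some $n_1$ on. For $n_1\le m\le n$ we get
$$d^*(P_m,P_n)\ge d^*(P_{n_0},P_n)-d^*(P_{n_0},P_m)=2k(n-m),$$
with equality by \eqref{eq:upper}. Take $Q=R_{n_1}$. For $x\in Q$ we have $|d(x,f^n(x))-nk|\le D$. Thus $\tau(f)=k$. Replacing $x$ by $x'$ changes $d(x,f^n(x))$ by at most $2d(x,x')$, which gives the estimate for all vertices.
\end{proof}

\section{Groups preserving a grid.}\label{sec:grid}

We return to a group $G$ acting on an oriented modular graph $X$ and preserving the orientation. The set $\Min(G)=\bigcap_{g\in G}\Min(g)$ is $G$-invariant. By Corollary~\ref{cor:axis} it is stable if it is nonempty, and $\tau$ takes integer values.

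We use a theorem of Thurston \cite[Theorem 2]{Thurston}, in the form proved in \cite{Salle}: a seminorm on $\R^n$ with integer values on $\Z^n$ is the maximum of finitely many integral linear forms. Suppose that $G$ acts on a nonempty subset of $X$ through a finitely generated abelian group $A$. Then $\tau$ is defined on $A$, it is subadditive, and $\tau(a^n)=|n|\tau(a)$. Hence
\begin{equation}\label{eq:poly}
\tau=\max(\lambda_1,\dots,\lambda_l)\quad\text{for distinct homomorphisms }\lambda_i:A\to\Z.
\end{equation}

\begin{lem}\label{lem:nilp}
Let $G$ be finitely generated, and suppose that it acts through a nilpotent quotient on an invariant stable set $C$. Then $\Min(G)\ne\emptyset$, and $\tau$ vanishes on $[G,G]$.
\end{lem}

\begin{proof}
Let $A$ be the group of permutations of $C$ induced by $G$. If $A$ is not abelian, the last nontrivial term of its lower central series is generated by finitely many central commutators $z=[a,b]$. Since $z^{n^2}=[a^n,b^n]$, we have $\tau(z)=0$. Applying Corollary~\ref{cor:axis} to these generators in turn, we see that their common fixed set in $C$ is stable. It is invariant, and $G$ acts on it through a group of smaller nilpotency class. By induction we may assume that $A$ is abelian. Then $[G,G]$ fixes $C$ pointwise.

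With the notation of \eqref{eq:poly}, each monoid $\{a\in A:\tau(a)=\lambda_i(a)\}$ is finitely generated, by Gordan's lemma. Let $S$ be the union of finite generating sets of these monoids. Since $A$ is abelian, repeated use of Corollary~\ref{cor:axis} gives $p\in C$ with $d(p,ap)=\tau(a)$ for all $a\in S$. Any $a\in A$ is a product $a_1\cdots a_n$ of elements of $S$ from a single monoid. So $d(p,ap)\le\sum\tau(a_j)=\tau(a)$, and $p\in\Min(G)$.
\end{proof}

\begin{lem}\label{lem:polyc}
If $G$ is virtually polycyclic, a finite index subgroup satisfies the hypothesis of Lemma~\ref{lem:nilp}.
\end{lem}

\begin{proof}
By Mal'cev's theorem \cite[Chapter 2]{Segal} we may assume that $N=[G,G]$ is nilpotent. It is finitely generated, so by Lemma~\ref{lem:nilp} the set $C=\Min(N)$ is stable. It is $G$-invariant. The kernel of the action of $N$ on $C$ is $N_0=\{a\in N:\tau(a)=0\}$, and $A=N/N_0$ is abelian. In \eqref{eq:poly} the $\lambda_i$ embed $A$ in $\Z^l$, and $|\lambda_i|\le\tau$. So $\tau$ has finite level sets on $A$. Conjugation by $G$ preserves them. Hence the centralizer $H$ of $A$ has finite index in $G$. It acts on $C$ through $H/N_0$, which is nilpotent of class at most $2$.
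\end{proof}

Theorem~\ref{thm:groups}(3) follows from these lemmas and the next proposition.

\begin{prop}
Let $G$ be finitely generated, and suppose that $\tau$ vanishes on $[G,G]$. Then each $p\in\Min(G)$ lies in an invariant grid on which $G$ acts by translations.
\end{prop}

\begin{proof}
The group $G$ acts on $\Min(G)$ through its abelianization $A$.

\smallskip\noindent{\em Step 1: an invariant lattice.}
Choose $g\in A$ at which the $\lambda_i$ of \eqref{eq:poly} take distinct values, and let $\lambda$ be the one which is largest at $g$. For each $a\in A$ we have $\tau(g^na)=\lambda(g^na)$ when $n$ is large. The intervals $I_n=I(g^{-n}p,g^np)$ form an increasing sequence of lattices, each an order interval of the next. Their union $L$ is a modular lattice. It satisfies \eqref{eq:rank} with $r(x)=d(g^{-n}p,x)-n\lambda(g)$ for $x\in I_n$.

Given $a$ and $n$, and $N$ large, the vertices $g^{-N}p$, $ag^{-n}p$, $ag^np$, $g^Np$ lie in this order on a geodesic, because the distances between them are given by $\lambda$. So an element of $G$ with image $a$ maps $I_n$ isomorphically onto an order interval of $I_N$, and adds $\lambda(a)$ to $r$. Thus $G$ acts on $L$ by lattice automorphisms.

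From $d(x,x')=2r(x\vee x')-r(x)-r(x')$ and $(x\wedge y)\vee(x'\wedge y')\preceq(x\vee x')\wedge(y\vee y')$ we get
$$d(x\wedge y,x'\wedge y')+d(x\vee y,x'\vee y')\le d(x,x')+d(y,y').$$
Taking for $x',y'$ the images of $x,y$ under an element of $G$, we see that $M=L\cap\Min(G)$ is a sublattice. The group $A$ acts on it.

\smallskip\noindent{\em Step 2: more translations.}
For a finite nonempty $S\subset A$ define $\pi_S:M\to M$ by $\pi_S(x)=\bigwedge_{a\in S}ax$. These maps preserve meets, and
$$\pi_S\pi_{S'}=\pi_{SS'},\qquad\pi_S\wedge\pi_{S'}=\pi_{S\cup S'}.$$
We show by induction on $|S|$ that they are bijective. For $|S|\le2$ it suffices to treat $\pi(x)=x\wedge ax$. Put $\rho(x)=x\vee a^{-1}x$. By \eqref{eq:rank}, on $M$ the map $\pi$ lowers $r$ by the constant $(\tau(a)-\lambda(a))/2$, and $\rho$ raises $r$ by the same constant. Moreover
$$\rho\pi(x)=(x\wedge ax)\vee(a^{-1}x\wedge x)\preceq x\preceq(x\vee a^{-1}x)\wedge(ax\vee x)=\pi\rho(x).$$
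Comparing ranks gives $\rho=\pi^{-1}$. If $|S|\ge3$, partition $S$ into nonempty sets $U,V,W$. We use Dedekind's identity, as in the theory of invertible ideals:
$$(U\cup V)(V\cup W)(U\cup W)=S\,(UV\cup VW\cup UW).$$
It shows that the product of $\pi_S$ with a map commuting with it is bijective. So $\pi_S$ is bijective.

The maps $\pi_S\pi_{S'}^{-1}$ therefore form an abelian group $T$ of lattice automorphisms of $M$. Reducing to a common denominator shows that $T$ is closed under pointwise meets. For $\theta\in T$, the conditions $y\preceq x\wedge\theta x$ and $y\vee\theta^{-1}y\preceq x$ are equivalent. So $1\vee\theta^{-1}=(1\wedge\theta)^{-1}$, and $T$ is also closed under pointwise joins.

\smallskip\noindent{\em Step 3: the grid.}
The orbit $\Lambda=Tp$ is a sublattice of $M$. As a quotient of $T$, it is a lattice-ordered abelian group with origin $p$. Because of $r$, its positive cone satisfies the descending chain condition. Such a group is a direct sum $\Z^{(J)}$ with the product order \cite[Chapter VI, \S1]{Bourbaki}. The group $A$ acts on it by translations, with coordinates $\chi_j:A\to\Z$. The $j$-th coordinate of $\pi_S(p)$ is $\min_S\chi_j$, and the $\pi_S(p)$ generate $\Lambda$. So each $\chi_j$ is onto. As $A$ is finitely generated, $J$ is finite.

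Since $r$ is a valuation on $\Z^J$, the increment $r(v+e_j)-r(v)$ depends only on $v_j$: to compare $v$ and $v'$ with $v_j=v'_j$, compare each with $v\wedge v'$. This increment is also $A$-invariant. As $\chi_j$ is onto, it is a constant positive integer $\omega_j$. By \eqref{eq:rank}, $d(u,v)=\sum_j\omega_j|u_j-v_j|$ on $\Lambda$.
\end{proof}

\section{Applications and counterexamples.}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:proper}]
Consider the action on $X^*$, which is without inversion. Its orbit maps are Lipschitz for the word metric of $\Gamma$. So a generator of a distorted cyclic subgroup has $\tau=0$, and it fixes a vertex of $X^*$ by Corollary~\ref{cor:axis}.

Suppose that the action is metrically proper. A virtually polycyclic subgroup has a finite index subgroup $H$ which acts by translations on a grid, necessarily with finite kernel. Being finitely generated and finite-by-abelian, $H$ is virtually abelian. Its orbit map into the grid is a quasi-isometric embedding, so $H$ is undistorted in $\Gamma$.
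\end{proof}

We finish by showing that both forbidden subgraphs are needed.

\begin{exmp}\label{ex:sharp}
Let $Y$ be the graph on $\R$ in which $x,y$ are adjacent when $0<|x-y|\le1$. Let $Y'$ be the graph on $\R\times\Z/2$ in which $(x,i),(y,j)$ are adjacent when $i\neq j$ and $|x-y|\le1$. Both are weakly modular. Indeed, for a configuration as in the definition, the real intervals of radii $1,1,k-1$ around the real coordinates of $v,w,u$ meet pairwise, so they have a common point.

The interval graph $Y$ has no induced $4$-cycle, hence no isometric $K_{3,3}^-$. The graph $Y'$ is bipartite, so it is modular and contains no $K_4^-$. In both graphs, translation by a real number $\alpha>0$ is an automorphism with $\tau=\alpha$. If $\alpha$ is irrational, no nontrivial power of it has a bounded orbit or translates a geodesic.

In the construction of $Y'$ we may replace $\R$ by the space of real functions on a finitely generated group $\Gamma$ at bounded distance from the word length, with the supremum distance. Pairwise intersecting balls still have a common point, and $\Gamma$ acts metrically properly by left translation. So every finitely generated group acts properly on some modular graph. In particular modular graphs admit automorphisms with unbounded sublinear orbits, and the hypothesis on inversions in Theorem~\ref{thm:groups} cannot be removed.
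\end{exmp}

\end{document}
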